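# Strongly Pinned Spots in the 2-D Schnakenberg Model: Stability, Tracking, and a Logarithmic Splitting Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory for a spot of the 2-D Schnakenberg model that is pinned to a concentrated feed of large intensity $a_1$. Wong and Ward found such spots by formal asymptotics and numerics, and conjectured that they follow a slowly moving source. We prove that pinned spots exist as exact, nonlinearly stable solutions of the PDE in any smooth bounded domain, for order-one substrate diffusivity and for source strengths up to a constant multiple of $\log a_1$. They follow every interior path of speed at most $\varepsilon/2$, whereas free spots drift at speeds of order $\varepsilon^2$. The same holds for any number of sources and in perforated domains. The logarithm is sharp: above another constant multiple of $\log a_1$, every pinned radial core is unstable to a band of angular modes whose number and order tend to infinity with $a_1$.

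## 1. Introduction

When the activator of a reaction-diffusion system diffuses much more slowly than its substrate, it can collect into small spots. For the 2-D Schnakenberg model with uniform feed, Kolokolnikov, Ward and Wei [1] described each spot by a radial core problem with one parameter, the source strength $S$. They computed that the core loses stability to the angular mode $m=2$ at $S\approx4.3$. This instability is subcritical and splits the spot [2]. The rigorous theory of Wei and Winter [3] covers the regime where the substrate is almost constant across a spot, so that the core reduces to a scalar ground state.

Heterogeneous media are best understood in 1-D. Spike patterns with a variable feed are studied in [4], a rigorous one-peak theory for a heterogeneous Schnakenberg model is given in [5], and strong localized impurities are treated in [6]. In 2-D, heterogeneities in the Brusselator are analyzed formally in [7].

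The work closest to ours is that of Wong and Ward [8]. In a bounded planar domain $\Omega$ with no-flux conditions, they considered

$$
v_t=\varepsilon^2\Delta v-v+uv^2,\qquad 
\tau u_t=D\Delta u+a_0+\varepsilon^{-2}\Big[a_1\Phi\big(|x-\xi|/\varepsilon\big)-uv^2\Big],
\tag{1.1}
$$

where $\Phi(r)=e^{-r^2/2}/(2\pi)$. They derived a new core problem for a spot pinned at $\xi$ and solved it numerically. For $D=1$ and $a_1=10,16,20$, its first non-radial instability occurred at $S\approx6.52,\,7.75,\,8.13$, with $m=3$ critical in the last two cases. They also conjectured [8, §5.1.3] that the spot stays pinned when $\xi$ moves slowly, and tested this at a speed of order $\varepsilon^2$. To our knowledge, the existence and stability of these spots have not been proved, and the growth law of the threshold has not been determined.

Our aim is to settle these questions for a strong source. The relevant parameters are

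$$
A=\frac{a_1}{\sqrt D},\qquad S=\frac{a_0|\Omega|}{2\pi\sqrt D},\qquad R=\log A .
\tag{1.2}
$$

We take $A$ large but independent of $\varepsilon$. The concentrated feed is then converted to activator where it enters, and the activator spreads linearly over about $R$ inner lengths. The background substrate is absorbed on the rim of this region, with flux density of order $S/R$. This ratio controls stability.

The paper is organized as follows. In §2 we show that, for an absolute constant $b>0$ and $S\le b\log A$, (1.1) has an exponentially stable pinned solution along every interior path with $|\dot\xi|\le\varepsilon/2$ (Theorem 1). This proves the conjecture of [8] for strong sources. It also shows that, however large the background feed, a sufficiently strong source holds a stable single spot. In §2.4 we allow several sources, as well as holes, the other heterogeneity studied in [8].

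In §3 we prove that the pinned core exists for every $S\ge0$, and that the supremum $\Sigma(A)$ of the source strengths admitting a stable pinned core satisfies

$$
b\log A\le\Sigma(A)\le\beta\log A
\tag{1.3}
$$

for an absolute constant $\beta$ (Theorem 2). Above the upper bound there are at least $\frac14\log A-1$ unstable modes, each of order at least $\frac14\log A$. In §4 we discuss what remains open.

## 2. A spot pinned to a stationary or moving source

Let $\Omega$ be smooth. Put $y=x/\varepsilon$, $z=\xi/\varepsilon$, $\rho=|y-z(t)|$, $v=\sqrt D\,V$ and $u=U/\sqrt D$. Then (1.1) becomes

$$
PV\equiv V_t-\Delta V+V=UV^2,\qquad Q_VU\equiv\delta U_t-\Delta U+V^2U=F+\alpha
\tag{2.1}
$$

in $\Omega_\varepsilon=\Omega/\varepsilon$, where $F=A\Phi(\rho)$, $\delta=\tau\varepsilon^2/D$ and $\alpha=2\pi S\varepsilon^2/|\Omega|$. In this section we assume

$$
\xi\in C^1(\mathbb R;\Omega),\qquad|\dot\xi|\le\varepsilon/2,\qquad \operatorname{dist}(\xi,\partial\Omega)\ge d>0,\qquad 0\le S\le bR .
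\tag{2.2}
$$

We choose first $b$ small, then $A$ large depending only on $b$, and finally $\varepsilon$ small depending on $A,\Omega,d,\tau,D$. The letters $c,C$ denote positive absolute constants, independent of all these choices.

The leading-order activator is the bounded solution of $PW=F$ in $\mathbb R^2\times\mathbb R$:

$$
W(y,t)=A\int_0^\infty\frac{e^{-s}}{2\pi(1+2s)}\exp\Big(-\frac{|y-z(t-s)|^2}{2(1+2s)}\Big)\,ds .
\tag{2.3}
$$

With $\ell=-\log W$, we show in Appendix A that

$$
cAe^{-4\rho/3}\le W\le CAe^{-3\rho/4},
\tag{2.4}
$$

$$
|\nabla\ell|+|\Delta\ell|+|\ell_t|\le C,\qquad \Delta\ell\le\frac{C}{1+\rho},\qquad |\nabla\ell|\ge\frac1{20}\ \text{ for }\rho\ge C .
\tag{2.5}
$$

For large $A$, (2.4) gives

$$
\begin{aligned}
&W\ge cA^{2/3}\ \ (\rho\le R/4+2), &\quad& W\ge cA^{1/3}\ \ (\rho\le R/2),\\
&\ell\le2R\ \ (\rho\le2R), && \ell\ge\rho/5\ \ (\rho\ge2R).
\end{aligned}
\tag{2.6}
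$$

Since $F$ is Gaussian, it also gives

$$
F+|\nabla F|+|F_t|\le CW,\qquad (1+\rho^2)F\max(1,W^{-2})\le e^{-cR^2}\ \text{ for }\rho\ge R/4 .
\tag{2.7}
$$

Fix a smooth function $\omega(x)\ge1$ on $\overline\Omega$ with $\partial_n\omega=1$ on $\partial\Omega$. We seek an activator satisfying

$$
|V-W|\le E\equiv W^{1/2}+\varepsilon\omega .
\tag{2.8}
$$

This implies $V\ge W/2$ wherever $W\ge16$.

### 2.1 Bounds for the substrate

Let $V$ be any Hölder continuous function obeying (2.8). We construct two supersolutions for the linear problem $Q_VU=F+\alpha$.

The first is global. Write the Neumann Green's function, which satisfies $\Delta_xG=|\Omega|^{-1}$ for $x\neq\xi$, as $G=-\frac1{2\pi}\log|x-\xi|+G_r(x;\xi)$. Set $H=-2\pi[G_r(x;\xi)-G_r(\xi;\xi)]$. Fix a smooth $h\ge1$ on $[0,\infty)$ that is constant near $0$ and equals $7+\log r-1/r$ for $r\ge1/4$. Define

$$
\overline U=2bR\,\big[h(\rho/R)+H+\sqrt\varepsilon\,\omega\big].
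$$

Since $H=O(\min(1,\varepsilon\rho))$, we have $bRh\le\overline U\le3bRh$ for small $\varepsilon$. On $\partial\Omega$, the normal derivative of the bracket with respect to $x$ is $\sqrt\varepsilon+O(\varepsilon)>0$.

For $\rho\ge R/4$, applying $\delta\partial_t-\Delta$ to the bracket gives

$$
\frac R{\rho^3}+\frac{2\pi\varepsilon^2}{|\Omega|}+O\Big(\frac{\varepsilon^2}\rho+\varepsilon^{5/2}\Big)\ \ge\ \frac34\Big(\frac R{\rho^3}+\frac{2\pi\varepsilon^2}{|\Omega|}\Big),
$$

because $\varepsilon^2/\rho\le\varepsilon^{2/3}(\rho^{-3}+\varepsilon^2)$. In this region $F\le bR^2/\rho^3$. For $\rho\le R/4$, the term $V^2\overline U\ge cbRA^{4/3}$ dominates both $F$ and the derivative terms. Hence

$$
Q_V\overline U\ge F+\tfrac32\bar\alpha,\qquad \bar\alpha\equiv2\pi bR\varepsilon^2/|\Omega|\ge\alpha .
\tag{2.9}
$$

As $\bar\alpha>0$, the function $e^{-\gamma t}\overline U$ is a supersolution of the homogeneous equation for some $\gamma>0$. The homogeneous evolution therefore decays exponentially. Thus the Neumann problem $Q_VU=F+\alpha$ has a unique solution that is bounded for $t\in\mathbb R$, and comparison with bounded supersolutions is valid on the whole time axis. In particular,

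$$
0<U\le CbR\,[1+\log(1+\rho/R)] .
\tag{2.10}
$$

The second supersolution gains a factor $R$ on the rim of the spot. For large absolute constants $W_1$ and $\kappa$, put $\ell_1=-\log W_1$ and define the $C^{1,1}$ function

$$
\Theta(\ell)=\begin{cases}\frac12e^{2(\ell-\ell_1)},&\ell\le\ell_1,\\[2pt] \frac12+\frac R\kappa\big(1-e^{-\kappa(\ell-\ell_1)/R}\big),&\ell\ge\ell_1.\end{cases}
$$

Then

$$
Q_V\Theta(\ell)=\Theta'(\delta\ell_t-\Delta\ell)-\Theta''|\nabla\ell|^2+V^2\Theta .
$$

Where $W\ge W_1$ we have $\Theta=W_1^2/(2W^2)$, and so $Q_V\Theta\ge(W^2/4-C)\Theta\ge1$. Where $W\le W_1$ and $\rho\le2R$, (2.6) forces $\rho\ge R/2$. There (2.5) gives

$$
Q_V\Theta\ge\Theta'\Big(\frac\kappa{400R}-\frac CR-C\delta\Big)\ge\frac{\Theta'}R\ge\frac{e^{-3\kappa}}R .
$$

Thus $Q_V\Theta\ge c/R$ throughout $\rho\le2R$.

To account for the concentrated feed, let $Z=F/W^2$. By (2.5), $|\delta Z_t-\Delta Z|\le C(1+\rho^2)Z$. By (2.6) and (2.7), it follows that $Q_V(8Z)\ge F$ for $\rho\le R/2$, and $Q_V(8Z)\ge F-Ce^{-cR^2}$ for $R/2\le\rho\le2R$.

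On $\rho=2R$ we have $\Theta\ge cR$ and $U\le CbR$. Comparison in the moving disk $\rho\le2R$ therefore yields $U\le8Z+Cb\,\Theta$. For $\rho\ge2R$, (2.6) and (2.10) give $U\le Cb\,\ell$. We conclude that, everywhere,

$$
U\le\frac{8F}{W^2}+Cb\,\vartheta(W),\qquad 
\vartheta(W)=\begin{cases}W^{-2},&W\ge1,\\ 1+\log(1/W),&W\le1.\end{cases}
\tag{2.11}
$$

### 2.2 Construction of the pinned solution

Let $\mathcal C$ be the set of continuous functions $g$ on $\overline{\Omega}_\varepsilon\times\mathbb R$ with $|g|\le E/4$. For $g\in\mathcal C$, let $V$ be the solution of the Neumann problem $PV=F+g$ that is bounded for all time. Since

$$
P(W^{1/2})=\tfrac12W^{1/2}+\tfrac12FW^{-1/2}+\tfrac14W^{-3/2}|\nabla W|^2,
$$

we have $PE\ge E/2$. On $\partial\Omega_\varepsilon$, $W$ is exponentially small in $1/\varepsilon$ and $|\nabla W|\le CW$, so that $\partial_nE\ge\varepsilon^2/2\ge|\partial_nW|$. Comparison gives (2.8).

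Let $U$ be the corresponding solution from §2.1, and define $\mathcal Tg=UV^2-F$. We show that $\mathcal T$ maps $\mathcal C$ into itself.

Suppose first that $\rho\ge R/4$. By (2.7) and (2.11), $F\le bW^{1/2}$ and $U\le Cb\,\vartheta(W)$. By (2.10), $\varepsilon\omega U\le b$ for small $\varepsilon$. Moreover,

$$
\vartheta(W)(W^2+W)\le CW^{1/2},\qquad\vartheta(W)(W+W^{1/2})\le C .
$$

Hence $|\mathcal Tg|\le CbE$ and $U|V|\le Cb$. We now fix $b$ so that these bounds are at most $E/4$ and $1/5$, respectively.

Next take a point with $\rho\le R/4$, and let $W_0\ge cA^{2/3}$ be the value of $W$ there. On the unit parabolic cylinder at this point, $W$ is comparable to $W_0$ and $|V-W|+|g|\le CW_0^{1/2}$. On the cylinder of radius $r=W_0^{-3/4}$, the estimates (2.5), (2.7) and (B.2) give

$$
\operatorname{osc}V+\operatorname{osc}F\le C(W_0r+W_0^{1/2}r^{1/2})\le CW_0^{1/4}.
$$

Thus $\psi=(F+\alpha)/V^2$ has oscillation at most $CW_0^{-7/4}$. Also $Q_VU=V^2\psi$, and $U+\psi\le C$ there. The local estimate (B.1), with $\Lambda=cW_0$, yields

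$$
|\mathcal Tg|\le CW_0^{1/4}+CW_0^2e^{-cW_0^{1/4}}\le\tfrac14W_0^{1/2}
$$

for large $A$. In this region (2.7) and (2.11) also give $UV\le C$.

The set $\mathcal C$ is closed and convex for locally uniform convergence. Uniform parabolic Hölder bounds [9] make $\mathcal T\mathcal C$ relatively compact, and uniqueness for the two linear problems makes $\mathcal T$ continuous. The Schauder–Tychonoff theorem gives a fixed point. It is a classical solution of (2.1), and $V>0$ because $PV=UV^2\ge0$.

If $\xi$ is constant or periodic, we restrict $\mathcal C$ to functions with the same time dependence. In all cases, the product $w=UV$ satisfies

$$
w\le\tfrac15\ \ (\rho\ge R/4),\qquad w\le C\ \ (\rho\le R/4),\qquad V\ge cA^{2/3}\ \ (\rho\le R/4+2).
\tag{2.12}
$$

### 2.3 Linear and nonlinear stability analysis

The linearization about this solution is

$$
P\phi=2w\phi+V^2\eta,\qquad Q_V\eta=-2w\phi .
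\tag{2.13}
$$

We take the adjoint with respect to the pairing $\int(\phi\varphi+\delta\eta\zeta)\,dy$, reverse time, and add bounded forcing terms. This gives the Neumann problem

$$
P\varphi=2w(\varphi-\zeta)+f_1,\qquad Q_V\zeta=V^2\varphi+f_2,\qquad 0<t<t_1 .
\tag{2.14}
$$

The bounds (2.9) and (2.12) survive time reversal, since the derivation of (2.9) used only the absolute value of $\overline U_t$.

Let $M$ bound the initial data and the forcing, and let $X=\sup|2w(\varphi-\zeta)|$ over $0\le t\le t_1$. Define $\varphi^\circ$ and $\zeta^\circ$ by

$$
P\varphi^\circ=2w(\varphi-\zeta),\qquad Q_V\zeta^\circ=V^2\varphi^\circ,
$$

with zero initial data, and extend them by zero to $t<0$. The maximum principle gives $|\varphi^\circ|\le X$, $|\zeta^\circ|\le X$ and $|\varphi-\varphi^\circ|\le M$. Comparison with a multiple of $\overline U$ gives $|\zeta-\zeta^\circ|\le C_\varepsilon M$. Here $C_\varepsilon$ may depend on all parameters, but not on $t_1$ or on the origin of time.

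For $\rho\ge R/4$, (2.12) gives $2w|\varphi^\circ-\zeta^\circ|\le\frac45X$. For $\rho\le R/4$ the product $w$ need not be small, but rapid absorption forces $\zeta^\circ$ to follow $\varphi^\circ$. Indeed, (B.1) and (B.2) with $r=A^{-1/3}$ give

$$
2w|\varphi^\circ-\zeta^\circ|\le C\big(A^{-1/6}+e^{-cA^{1/3}}\big)X\le\tfrac45X .
\tag{2.15}
$$

Therefore $X\le\frac45X+C_\varepsilon M$, and so $\sup(|\varphi|+|\zeta|)\le C_\varepsilon M$.

Apply this bound to $e^{\gamma t}$ times a solution of the unforced problem. The forcing is then $\gamma e^{\gamma t}(\varphi,\delta\zeta)$, which can be absorbed when $\gamma C_\varepsilon\le1/2$. The adjoint evolution thus decays exponentially in $L^\infty$, uniformly in the initial time.

By duality, (2.13) decays exponentially in $L^1$. Smoothing over one unit of time gives the same decay in $L^\infty$. The nonlinear remainder is quadratic in $L^\infty$, uniformly in $t$, so Duhamel's formula and Gronwall's inequality give nonlinear stability. We have proved the following.

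**Theorem 1.** *There are absolute constants $b,A_0>0$ with this property. Let $\Omega$ be a smooth bounded planar domain, let $d,\tau,D>0$, and let $A\ge A_0$. There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and all $S$ and $\xi$ satisfying (2.2), problem (1.1) has a bounded positive solution for all $t\in\mathbb R$ with*

$$
\big|D^{-1/2}v-W\big|\le W^{1/2}+\varepsilon\omega ,
$$

*where $W$ is given by (2.3) and obeys (2.4). This solution is exponentially asymptotically stable in the supremum norm, uniformly in the initial time. It can be chosen stationary if $\xi$ is constant, and periodic if $\xi$ is periodic.*

For constant $\xi$ all the supersolutions are independent of time, and $\tau$ enters only through the condition $\delta\le1$. The steady spot is then stable for every $0<\tau\le D\varepsilon^{-2}$, so no Hopf instability occurs in this range.

### 2.4 Several sources and a perforated domain

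Consider $N$ sources of intensity $a_1$, on paths $\xi_j$ that satisfy (2.2) and remain at least $d$ apart. Let $F$ and $W$ be the sums of their contributions, and let $\rho=\min_j\rho_j$.

Where $\rho\le\varepsilon^{-1/2}$, the distant sources contribute terms that, with their derivatives, are exponentially small in $1/\varepsilon$. Hence (2.4)–(2.7) persist there. Elsewhere the proof needs only (2.6), (2.7) and $|\nabla W|\le CW$, which follow by summation.

We replace $\overline U$ by $\min_j\overline U_j$. If $\rho_i\le\varepsilon^{-1/2}$, then $\overline U_i<\overline U_j$ for $j\ne i$. Thus $\overline U_j$ attains the minimum only where all other feeds are $o(\varepsilon^2)$. The minimum therefore satisfies (2.9) weakly, with $\bar\alpha$ in place of $\frac32\bar\alpha$. The second supersolution is used separately around each source.

We may also remove finitely many smooth holes, at distance at least $d$ from the paths, and impose $u=v=0$ on their boundaries. There $\overline U>0$ and $|V-W|=W\le E$, so every comparison remains valid. The interior estimates are used only near the sources.

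**Corollary.** *Theorem 1 holds, with the same $b$ and $A_0$ after an absolute adjustment, for any fixed number of separated sources, with or without such holes. Here $\varepsilon_0$ also depends on $N$.*

In particular, these spots suffer neither a competition instability nor extinction by leakage.

## 3. The splitting threshold of a pinned spot

For a stationary source, the core problem of [8] is

$$
\Delta V-V+UV^2=0,\qquad\Delta U+F-UV^2=0\quad\text{in }\mathbb R^2,\qquad \rho U'\to S\ \text{ as }\rho\to\infty .
\tag{3.1}
$$

By a *pinned core* we mean a positive radial solution for which $V$ decays exponentially and $V\ge1$ on the unit disk $B_1$. The last condition says that the spot occupies the source.

With $w=UV$ and $\Delta_m=\partial_\rho^2+\rho^{-1}\partial_\rho-m^2\rho^{-2}$, the eigenvalue problem of [8] for the angular mode $m$ is

$$
\Delta_m\phi-\phi+2w\phi+V^2\eta=\lambda\phi,\qquad\Delta_m\eta-2w\phi-V^2\eta=0 .
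\tag{3.2}
$$

Here $\phi$ and $\eta$ are regular at the origin, $\phi$ decays exponentially, and $\eta$ is bounded. Throughout this section $A$ is large, $S\ge0$ is arbitrary, and $c,C$ do not depend on $S$.

### 3.1 The structure of a pinned core

Let $\mathcal G=(1-\Delta)^{-1}$. Now $W=\mathcal GF$ is radially decreasing and comparable to $Ae^{-\rho}(1+\rho)^{-1/2}$. Define $R_1$ by $W(R_1)=1$. Then $R_1/R\to1$ as $A\to\infty$, and $W\ge ce^{R_1-\rho}$ for $\rho\le R_1$.

For a pinned core, $V=\mathcal G(UV^2)$. The radial kernel of $\mathcal G$ is $I_0(\rho_<)K_0(\rho_>)$, where $\rho_<$ and $\rho_>$ are the smaller and larger radii. Hence $V/K_0$ is nondecreasing and $V/I_0$ is nonincreasing, which gives

$$
|V'|\le2V\ \ (\rho\ge1),\qquad V\le CV(1)\log(2/\rho)\ \ (\rho\le1).
\tag{3.3}
$$

Testing the $U$ equation against a fixed cutoff supported in $B_1$, and using $V\ge1$ there, we obtain

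$$
\int_{B_1}UV^2\,dy\ge cA,\qquad\text{and so}\qquad V\ge cAK_0(\rho+1)\ge cAe^{-4\rho/3}.
\tag{3.4}
$$

It follows that the constant $C/A$ is a supersolution of $(-\Delta+V^2)U_1=F$. This equation therefore has a radial solution with $0\le U_1\le C/A$. The difference $U_2=U-U_1$ is a regular solution of the homogeneous equation with $\rho U_2'\to S$. It is thus nonnegative and nondecreasing. We set $f=U_2V^2$.

The operator $-\Delta+1-w$ annihilates the positive function $V$, so its quadratic form is nonnegative. A radial cutoff then gives $\int_\rho^{\rho+1}w\,ds\le C$ for $\rho\ge1$. By (3.3) and the monotonicity of $U_2$, we get $U_2V\le C$ there.

For $S>0$, the function $U_2'/U_2\ge0$ obeys the Riccati equation $q'=V^2-q^2-q/\rho$. Together with (3.3), this gives $U_2(\rho+1)\ge ce^{cV(\rho)}U_2(\rho)$. Applying the previous bound at $\rho+1$, we find

$$
U_2V\le Ce^{-cV}\qquad(\rho\ge1).
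\tag{3.5}
$$

Thus $f\le C$ for $\rho\ge1$, while $f\le C\log^2(2/\rho)$ for $\rho\le1$ by (3.3). Since $V=W+\mathcal GU_1-U_1+\mathcal Gf$, we conclude that

$$
W-C/A\le V\le W+C .
\tag{3.6}
$$

Combining (3.5), (3.6) and $U_1\le C/A$ gives

$$
w\le C,\qquad\int_0^{R_1}(w^2+f)\,d\rho\le C,\qquad V\le C\ \text{ for }\rho\ge R_1 .
\tag{3.7}
$$

We need one further estimate outside $R_1$. For $\theta>0$, suppose that $J_\theta=\{\rho\ge R_1:f\ge\theta\}$ is nonempty, and let $\bar\rho$ be its largest point. Since $U_2=(U_2V)^2/f$,

$$
\frac C\theta\ge U_2(\bar\rho)\ge\int_0^{\bar\rho}f(s)\,s\log\frac{\bar\rho}s\,ds\ge\frac\theta2\int_{J_\theta}\min(s,\bar\rho-s)\,ds\ge\frac\theta8|J_\theta|^2 .
$$

Hence $|J_\theta|\le C/\theta$. As $f\le C$, it follows that $\int_{R_1}^\infty f^2\,d\rho\le C$.

Now multiply $-V''-V'/\rho+(1-U_1V)V=f$ by $V$ and integrate over $(R_1,\infty)$. By (3.3) and (3.7), $\frac12\int V^2\le C+\int fV$. Therefore

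$$
\int_{R_1}^\infty V^2\,d\rho\le C .
\tag{3.8}
$$

### 3.2 Existence for every source strength

Let $\chi$ be the indicator function of $B_L$, with $L>2$. Take a continuous radial $V\ge0$ on $\overline B_L$ with $V\ge1$ on $B_1$. Let $U$ be the radial solution of $(-\Delta+\chi V^2)U=F$ with $\rho U'\to S$. The maximum principle in the plane gives $0<U\le U^\circ$, where $U^\circ$ solves the same problem with potential $\mathbf 1_{B_1}$.

The map

$$
V\mapsto\mathcal G(\chi UV^2)=W+\mathcal GU-U
$$

is continuous and compact. Its values are nonnegative and at most $W+\mathcal GU^\circ$. They exceed $1$ on $B_1$ by the argument for (3.4). Schauder's theorem gives a fixed point, which we extend to $\mathbb R^2$ by the same formula.

It remains to prevent mass from escaping as $L\to\infty$. The fixed point satisfies (3.3), (3.4), $\int V\,dy=A+2\pi S$ and $\rho U'\le S+A$. In particular $V\le C'/\rho$ for $\rho\ge1$, with $C'$ independent of $L$. Put

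$$
\mathcal H=\tfrac12V'^2-\tfrac12V^2+\tfrac13\chi UV^3+\frac{2VV'}{5\rho}.
$$

For $\rho\ne L$, direct differentiation gives

$$
\mathcal H'+\frac6{5\rho}\mathcal H=-\frac{V^2}{5\rho}+\frac13\chi U'V^3-\frac{8VV'}{25\rho^2}.
$$

The right side is negative for $\rho\ge\rho_2$, where $\rho_2$ does not depend on $L$. Also $\rho^{6/5}\mathcal H$ jumps downward at $L$ and vanishes at infinity. Hence $\mathcal H>0$ for $\rho\ge\rho_2$. At any critical point of $V$ in this range we then have $\chi UV>3/2$, and so $V''<0$.

By (3.4) and $V\le C'/\rho$, the derivative $V'$ is negative somewhere in a fixed interval $(\rho_2,\rho_3)$. It remains negative afterwards. The mass identity now gives $V=O(\rho^{-2})$, so that $UV\le U^\circ V\to0$ uniformly in $L$. Consequently $V$ decays exponentially, uniformly in $L$. A subsequence converges to a pinned core, and the mass identity preserves the value of $S$.

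### 3.3 Linear stability analysis

#### 3.3.1 Stability for $S\le b\log A$

Apply §2.2 in the unit disk, with $\xi=0$, $\omega=1+|x|^2/2$, and $g$ radial and stationary. By (2.12), $\Delta V\ge\frac45V$ for $\rho\ge R/4$. Comparison with a multiple of $e^{-\rho/2}+e^{\rho/2-1/\varepsilon}$ gives exponential decay uniformly in $\varepsilon$. We may therefore let $\varepsilon\to0$ along a subsequence, both in the equations and in the identity $\int UV^2=\int F+2\pi S$. The limit is a pinned core that satisfies (2.12).

Suppose that (3.2) has a solution with $\operatorname{Re}\lambda\ge0$. We attach the angular factor and regard $\phi,\eta$ as functions on $\mathbb R^2$. Choose $\sigma$ with $|\sigma|\le1$ and $\sigma\phi=|\phi|$, and let

$$
\varphi=(\lambda+1-\Delta)^{-1}\sigma=\int_0^\infty e^{-(\lambda+1)s}e^{s\Delta}\sigma\,ds .
$$

Then $|\varphi|\le1$ and $|\nabla\varphi|\le C$. Exhaustion by disks gives a solution of $(-\Delta+V^2)\zeta=V^2\varphi$ with $|\zeta|\le1$. As in §2.3, (2.12) and (B.1) give $2w|\varphi-\zeta|\le4/5$ everywhere. Two applications of Green's identity yield

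$$
\int|\phi|=\int\varphi\,(2w\phi+V^2\eta)=\int2w(\varphi-\zeta)\phi\le\frac45\int|\phi| .
$$

There are no terms at infinity, since a bounded function with exponentially decaying Laplacian has gradient $O(\rho^{-2})$. Hence $\phi=0$, and then $\eta=0$.

#### 3.3.2 Instability for $S\ge\beta\log A$

Take any sequence of pinned cores with $A\to\infty$ and $S/R\to\infty$. We pass to subsequences without comment.

Let $\rho_*$ be the smallest radius in $[R_1,\infty)$ beyond which $w\le1/2$. By comparison,

$$
V\le V(\rho_*)e^{-(\rho-\rho_*)/\sqrt2}\qquad(\rho\ge\rho_*).
\tag{3.9}
$$

From (3.7) and (3.9), $S=\int_0^\infty f\rho\,d\rho\le C\rho_*(1+\rho_*-R_1)$. Therefore $\rho_*-R_1\to\infty$ and $w(\rho_*)=1/2$.

We first show that the core ends in a ring whose cross-section is the scalar homoclinic. Put $x=\rho-\rho_*$, $\hat V=V/(2V(\rho_*))$ and $\hat U=2V(\rho_*)U$. By (3.3) and (3.7), these converge locally in $C^2$ to a solution on $\mathbb R$ of

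$$
\hat V''=\hat V-\hat U\hat V^2,\qquad\hat U''=\kappa_0\hat U\hat V^2,\qquad\hat U(0)=1,\qquad\kappa_0=\lim4V(\rho_*)^2 .
$$

Here $\hat V>0$, and $\hat U\ge0$ is nondecreasing because $U_1\to0$.

If $\kappa_0>0$, then $\hat V\in L^2(\mathbb R)$ by (3.8). By (3.3) and (3.7), the quantity $\frac12\hat V'^2-\frac12\hat V^2+\frac13\hat U\hat V^3$ then vanishes at both ends. Its derivative is $\frac13\hat U'\hat V^3\ge0$, so $\hat U$ is constant. This contradicts $\hat U''(0)>0$.

Thus $\kappa_0=0$, and the nonnegative affine function $\hat U$ equals $1$. Since $\hat V$ decays at $+\infty$ by (3.9), we obtain, locally uniformly in $x$ and for some $x_0$,

$$
V\to0,\qquad2w\to3\operatorname{sech}^2\frac{x-x_0}2 .
\tag{3.10}
$$

A stripe with this profile has a well-known breakup instability [10, 11], and its relevance to annular states was noted in [12]. Since (3.2) is not self-adjoint, however, an approximate eigenfunction does not by itself produce an eigenvalue. We use the following theorem of Gil' [13, Ch. 7]. *If $T$ is a bounded operator on a separable Hilbert space and $T_I=(T-T^*)/(2i)$ is Hilbert–Schmidt, then for $\nu\notin\operatorname{spec}T$,*

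$$
\|(T-\nu)^{-1}\|\le\sum_{j=0}^\infty\frac{(\sqrt2\,\|T_I\|_{HS})^j}{\sqrt{j!}\,\operatorname{dist}(\nu,\operatorname{spec}T)^{j+1}} .
\tag{3.11}
$$

Choose any integers $m\in[\rho_*/2,\rho_*]$, with $m/\rho_*\to k\in[1/2,1]$. Let $\Gamma$ be the Green's function of $-\Delta_m+V^2$ in $L^2(\rho\,d\rho)$. It satisfies $0\le\Gamma\le\Gamma_0\equiv(2m)^{-1}(\rho_</\rho_>)^m$. Eliminating $\eta$ turns (3.2) into $\mathcal L\phi=\lambda\phi$, where

$$
\mathcal L=\mathcal L_0-\mathcal K,\qquad\mathcal L_0=\Delta_m-1+2w,\qquad\mathcal K\phi=V^2\int_0^\infty\Gamma(\cdot,s)\,2w(s)\phi(s)\,s\,ds .
$$

Put $p(s)=\int_0^\infty V^2\,\Gamma(\rho,s)\rho\,d\rho$. The maximum principle gives $p\le1$. Applied to the contribution from $\rho\le R_1$, it also gives

$$
p(s)\le(R_1/s)^m+\int_{R_1}^\infty V^2\,\Gamma_0(\rho,s)\rho\,d\rho\qquad(s\ge R_1).
\tag{3.12}
$$

Since $\int_0^\infty\Gamma_0(\rho,s)s\,ds=\rho^2/(m^2-4)$, the estimates (3.7)–(3.9) yield

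$$
\frac1m\int_0^\infty w^2p\,s\,ds\le C\Big(\frac{R_1}m+\frac{R_1^2}{m^2}+\frac1{m^3}\int_{R_1}^\infty V^2\rho^3\,d\rho\Big)\le C .
\tag{3.13}
$$

Furthermore, $p(s)\to0$ uniformly for bounded $s-\rho_*$. The first term in (3.12) tends to zero because $\rho_*-R_1\to\infty$. In the second, $\rho\Gamma_0\le Ce^{-c|\rho-s|}$ for $\rho\le2\rho_*$, so dominated convergence applies by (3.7) and (3.10). The range $\rho\ge2\rho_*$ is negligible by (3.9).

For a large constant $\mu$, let $T_0=(\mu-\mathcal L_0)^{-1}$. This operator is self-adjoint, and $\mu-\mathcal L_0\ge-\Delta_m+\mu/2$. Hence, for $q\ge0$,

$$
\|T_0q\|^2\le\frac2\mu\big\langle(-\Delta_m)^{-1}q,q\big\rangle\le\frac1{\mu m}\Big(\int_0^\infty q\rho\,d\rho\Big)^2 .
$$

Taking $q=V^2\Gamma(\cdot,s)$, we find for any interval $J$ that

$$
\|T_0\mathcal K\mathbf 1_J\|_{HS}^2\le\frac4{\mu m}\int_Jw^2p^2s\,ds .
\tag{3.14}
$$

By (3.13) and $p\le1$, we can fix $\mu\ge2$ so that $\|T_0\mathcal K\|_{HS}\le1/2$ along the whole sequence. Then

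$$
T=(\mu-\mathcal L)^{-1}=(I+T_0\mathcal K)^{-1}T_0
$$

exists, and $\|T_I\|_{HS}\le\|T-T_0\|_{HS}\le1$.

The function $\operatorname{sech}^3((x-x_0)/2)$ is an eigenfunction of the limit of $\mathcal L_0$, with eigenvalue $\lambda_0=\frac54-k^2\ge\frac14$. Let $\phi$ be this function, smoothly cut off at $|x|=x_1$, and put $\nu=(\mu-\lambda_0)^{-1}$. Then

$$
(T-\nu)\phi=\nu(I+T_0\mathcal K)^{-1}\big[T_0(\mathcal L_0-\lambda_0)\phi-T_0\mathcal K\phi\big].
$$

Relative to $\|\phi\|$, the second term tends to zero by (3.14) and the local vanishing of $p$. By (3.10), the upper limit of the first term tends to zero as $x_1\to\infty$. Inequality (3.11) therefore forces $\operatorname{dist}(\nu,\operatorname{spec}T)\to0$.

Thus $\mathcal L$ has spectral points converging to $\lambda_0$. Each $\mathcal L$ is a relatively compact perturbation of $\Delta_m-1$, so its spectrum outside $(-\infty,-1]$ consists of eigenvalues. The eigenfunctions decay exponentially, and the associated $\eta$ is $O(\rho^{-m})$.

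The sequence and the integers $m$ were arbitrary. Hence the conclusion holds for all $A\ge A_0$ and $S\ge\beta R$ once $A_0$ and $\beta$ are large. We collect the results of this section.

**Theorem 2.** *There are absolute constants $b,\beta,A_0,C>0$ such that the following hold for $A\ge A_0$.*

1. *A pinned core exists for every $S\ge0$. Every pinned core satisfies $\|V-A(1-\Delta)^{-1}\Phi\|_\infty\le C$.*
2. *If $0\le S\le b\log A$, there is a pinned core for which (3.2) has no eigenvalue with $\operatorname{Re}\lambda\ge0$, for any $m\ge0$.*
3. *If $S\ge\beta\log A$, every pinned core has a largest radius $\rho_*$ at which $UV=1/2$, and $\rho_*\ge\frac12\log A$. For every integer $m\in[\rho_*/2,\rho_*]$, (3.2) has an eigenvalue with $\operatorname{Re}\lambda\ge1/5$.*

*In particular, let $\Sigma(A)$ be the supremum of those $S$ for which some pinned core has no unstable mode $m\ge2$. Then $b\log A\le\Sigma(A)\le\beta\log A$.*

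## 4. Discussion

For a strong source, the pinned spot of [8] is an exact and stable solution of the PDE. It can be steered at speeds of order $\varepsilon$, and its splitting threshold grows like $\log a_1$. The thresholds reported in [8] for $a_1=10,16,20$ equal about $2.83$, $2.80$ and $2.72$ times $\log a_1$, which is consistent with this law. We have not estimated $A_0$, however, and do not claim that those intensities are covered by the theorems.

Several questions remain. The decay rate and the basin of attraction in Theorem 1 have not been shown to be uniform in $\varepsilon$. The instability in Theorem 2 concerns the core eigenvalue problem used in [8], and does not describe the nonlinear splitting that follows. Finally, we have not shown that $\Sigma(A)/\log A$ converges, or that the *first* mode to lose stability has order comparable to $\log A$. We expect both, but a proof appears to require detailed spectral information about the 1-D front that forms the rim of the spot.

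## References

[1] T. Kolokolnikov, M. J. Ward, J. Wei, Spot self-replication and dynamics for the Schnakenburg model in a two-dimensional domain, *J. Nonlinear Sci.* 19 (2009).

[2] T. Wong, M. J. Ward, Weakly nonlinear analysis of peanut-shaped deformations for localized spots of singularly perturbed reaction-diffusion systems, arXiv:2002.01453.

[3] J. Wei, M. Winter, Stationary multiple spots for reaction-diffusion systems, *J. Math. Biol.* 57 (2008).

[4] T. Kolokolnikov, J. Wei, Pattern formation in a reaction-diffusion system with space-dependent feed rate, *SIAM Rev.* 60 (2018).

[5] Y. Ishii, K. Kurata, Existence and stability of one-peak symmetric stationary solutions for the Schnakenberg model with heterogeneity, *Discrete Contin. Dyn. Syst.* 39 (2019).

[6] A. Doelman, P. van Heijster, J. Shen, Pulse dynamics in reaction-diffusion equations with strong spatially localized impurities, *Phil. Trans. R. Soc. A* 376 (2018).

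[7] J. C. Tzou, M. J. Ward, The stability and slow dynamics of spot patterns in the 2D Brusselator model: the effect of open systems and heterogeneities, *Physica D* 373 (2018).

[8] T. Wong, M. J. Ward, Spot patterns in the 2-D Schnakenberg model with localized heterogeneities, arXiv:2009.07882.

[9] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[10] A. Doelman, H. van der Ploeg, Homoclinic stripe patterns, *SIAM J. Appl. Dyn. Syst.* 1 (2002).

[11] T. Kolokolnikov, M. J. Ward, J. Wei, Zigzag and breakup instabilities of stripes and rings in the two-dimensional Gray–Scott model, *Stud. Appl. Math.* 116 (2006).

[12] C. B. Muratov, V. V. Osipov, Spike autosolitons in the Gray–Scott model, arXiv:patt-sol/9804001.

[13] M. I. Gil', *Operator Functions and Localization of Spectra*, Lecture Notes in Math. 1830, Springer, 2003.

## Appendix A. The linear response to a moving source

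In (2.3) write $\sigma=1+2s$ and $Y=y-z(t-s)$. The speed bound gives $|Y-(y-z(t))|\le s/2$. From $|Y|^2/(2\sigma)\ge\frac34|Y|-\frac9{32}\sigma$ we obtain

$$
s+\frac{|Y|^2}{2\sigma}\ge\frac{3\rho}4+\frac s{16}-\frac9{32},
$$

which proves the upper bound in (2.4). For $\rho/2\le s\le\rho/2+1$, the same exponent is at most $41\rho/32+C$. Since $41/32<4/3$, the lower bound follows.

Let $\langle\cdot\rangle$ denote the average in $s$ weighted by the integrand of (2.3), and put $\Xi=Y/\sigma$. Differentiation gives the usual identities for a mixture of Gaussians,

$$
\nabla\ell=\langle\Xi\rangle,\qquad\Delta\ell=\langle2/\sigma\rangle-\langle|\Xi|^2\rangle+|\langle\Xi\rangle|^2\le\langle2/\sigma\rangle .
$$

For large $\rho$, the range $s\ge3\rho/2$ contributes at most $CAe^{-3\rho/2}$ to $W$, and the range $s\le\rho/10$ at most $CAe^{-2\rho}$. By (2.4), their relative weight is exponentially small.

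Since $|\Xi-(y-z(t))/\sigma|\le1/4$, it follows that $\langle|\Xi|^2\rangle\le C$ and $\langle1/\sigma\rangle\le C/(1+\rho)$. These two bounds are immediate for bounded $\rho$. As $\rho\to\infty$, the radial component of $\nabla\ell$ is at least

$$
\langle\rho/\sigma\rangle-\tfrac14\ge\tfrac1{12}-o(1).
$$

Finally, $\ell_t=1-F/W+\Delta\ell-|\nabla\ell|^2$ is bounded. This proves (2.5).

## Appendix B. Local estimates in a region of strong absorption

Let $\mathcal Q_r=B_r(y_0)\times(t_0-r^2,t_0]$. Suppose that $\delta\le1$, and that $V\ge\Lambda>0$ and $Q_V\zeta=V^2\psi$ in $\mathcal Q_r$. The function

$$
\Psi=\frac{I_0(\Lambda|y-y_0|)}{I_0(\Lambda r)}+e^{-\Lambda^2(t-t_0+r^2)}
$$

satisfies $Q_V\Psi\ge0$ and is at least $1$ on the parabolic boundary. Comparing $\pm(\zeta-\psi(y_0,t_0))$ with $\operatorname{osc}\psi+\Psi\sup(|\zeta|+|\psi|)$ gives

$$
|\zeta-\psi|(y_0,t_0)\le\operatorname{osc}_{\mathcal Q_r}\psi+Ce^{-\Lambda r/2}\sup_{\mathcal Q_r}(|\zeta|+|\psi|).
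\tag{B.1}
$$

This includes stationary solutions, and it extends to complex ones by rotating the phase.

We also use the standard interior Hölder estimate for the heat operator [9]: for $0<r\le1/2$,

$$
\operatorname{osc}_{\mathcal Q_r}\varphi\le Cr^{1/2}\sup_{\mathcal Q_1}\big(|\varphi|+|P\varphi|\big).
\tag{B.2}
$$
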